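\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}\newcommand{\Z}{{\mathbb Z}}\newcommand{\N}{{\mathbb N}}
\def\dd{\,{\rm d}}\def\CE{{\cal E}}\def\CN{{\cal N}}\def\CA{{\cal A}}
\def\pa{\partial}\def\lam{\lambda}\def\Om{\Omega}\def\eps{\varepsilon}

\begin{document}
\title{Pinned fronts and snaking between two stripe patterns in SH357}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fronts between small and large amplitude stripes in the cubic-quintic-septic
Swift-Hohenberg equation (SH357) are known from numerical continuation. We prove
that they exist, are local energy minimizers, and remain pinned on an open set of
values of the bifurcation parameter and the spatial Hamiltonian. This holds
throughout an explicit parameter region far from onset, which contains the whole
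segment $5\le a\le 9.5$ of the family explored by Knobloch, Uecker and Wetzel.
Moreover, every arrangement of sufficiently long patches of the two patterns
occurs as a stable steady state, and the number of stable states on a bounded
domain grows at least exponentially with its length. For $a=5$ we prove that even
and odd localized states snake, with a number of turns at least proportional to
the number of stripes. The proofs need no small parameter, transversality
hypothesis or computer assistance.
\end{abstract}
\maketitle

\section{Introduction}

When two phases compete in a gradient system, the one with lower energy usually
takes over. If a phase is patterned, the interface can instead lock to the pattern
and stay at rest over a range of parameters \cite{pomeau}. This pinning underlies
homoclinic snaking, in which a branch of localized states turns back and forth
while the patterned patch grows \cite{woods,beck}.

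Here both phases are patterned. The model is SH357,
\begin{equation}\label{sh}
\pa_tu=\lam u-(1+\pa_x^2)^2u-au^3+bu^5-u^7,
\end{equation}
on $\Om=\R$, or on $\Om=(-l_x,l_x)$ with Neumann boundary conditions (BCs)
$u'=u'''=0$. With $F(u)=-\frac a4u^4+\frac b6u^6-\frac18u^8$, it is the gradient
flow of $\CE(u)=\int_\Om[\frac12(u''+u)^2-\frac\lam2u^2-F(u)]\dd x$, and its steady
states conserve the spatial Hamiltonian
\[
H=u'u'''-\tfrac12u''^2+u'^2+\tfrac12(1-\lam)u^2-F(u).
\]
Knobloch, Uecker and Wetzel \cite{kuw} computed bifurcation diagrams for
$b=3.5+0.4(a-3)$ and $a=2$, $5$, $9.5$. They found fronts between small and large
stripes, snaking at $a=5$, and isolas and many stable states with several patches
at $a=9.5$. More recently, Bridges, Lloyd, Ratliff and Sprenger \cite{blrs}
derived, by a modulation expansion, a normal form for the emergence of connections
between periodic orbits at a codimension two point, and continued such connections
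numerically in SH357. See \cite{bandara} for related computations in optics.
Rigorous snaking theory \cite{beck,sandstede} starts from hypotheses on fronts
between a pattern and a \emph{homogeneous} state. These hypotheses were verified
with computer assistance for particular equations in \cite{bdl}. We are not aware
of a proof that the fronts between stripes observed in \cite{kuw} exist, are
stable, or are pinned.

We give such a proof for all $(a,b)$ with
\begin{equation}\label{region}
4.3\le b\le 6.1,\qquad 0.255\le a/b^2\le 0.272 .
\end{equation}
This region contains the line $b=3.5+0.4(a-3)$ for $5\le a\le9.5$, where $a/b^2$
lies between $9.5/6.1^2$ and $5.75/4.6^2$. Put
\[
\lam_*=\tfrac b3\big(a-\tfrac29b^2\big),\qquad
H_*=-\tfrac18\big(a-\tfrac29b^2\big)^2,\qquad \rho=0.64 .
\]
We use the following terms.
\begin{itemize}
\item A steady state is \emph{alternating} if its critical points are
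nondegenerate, its maxima are positive and its minima are negative. It consists of
\emph{stripes} if it is also periodic and all its extrema have the same modulus.
\item An extremum is \emph{small} ($-$) if $|u|<\rho\sqrt b$ there, and
\emph{large} ($+$) if $|u|>\rho\sqrt b$. These letters, read from left to right,
form the \emph{word} of $u$. A \emph{run} is a maximal block of equal letters.
\item A steady state is \emph{stable} if it is a local minimizer of $\CE$ in the
$C^2$ topology. The perturbations satisfy the BC $u'=0$, or, on $\R$, are supported
in an arbitrary fixed bounded interval. The second variation is then nonnegative,
so the linearization of \eqref{sh} in $L^2(\Om)$ has its spectrum in $(-\infty,0]$.
\end{itemize}

\begin{theorem}\label{t1}
Assume \eqref{region}. There are $\lam_M\in(\lam_*,\lam_*+b^3/230)$, $\eps,c>0$
and $M_0\in\N$ such that the following holds for $|\lam-\lam_M|\le\eps$.

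(a) Let $|H-H_*|\le\eps$. Every word in $\{-,+\}^\Z$ whose runs have length at
least $M_0$ is the word of a stable alternating steady state on $\R$ with
Hamiltonian $H$. Along an infinite run its orbit converges to that of small or
large stripes, according to the letter. In particular, there is a stable
stationary front between small and large stripes for all these $(\lam,H)$.

(b) For almost every such $(\lam,H)$ the limiting stripes are hyperbolic periodic
orbits in their level set of $H$, so that the convergence is exponential, with an
asymptotic phase. Their wave numbers are locally strictly decreasing functions of
$H$.

(c) For every sufficiently large $l_x$ there are at least ${\rm e}^{cl_x}$ stable
alternating steady states on $(-l_x,l_x)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $(a,b)=(5,4.3)$. There are $c,\delta>0$ such that for every sufficiently large
$N$ there is a continuous path of triples $(\lam,l_x,u)$ with the following
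properties.

(a) Each $u$ is an even alternating steady state on $(-l_x,l_x)$ with Neumann BCs
and $H=H_*$. It has $N+1$ extrema in $[0,l_x]$, whose moduli are nonincreasing in
$x$ and not all equal.

(b) The first state has no large extremum, and the last has no small one.

(c) Along the path, $\lam$ traverses one and the same interval of length $\delta$
at least $cN$ times.

The same holds with odd in place of even states.
\end{theorem}

The proofs are given in \S\ref{rsec}, and \S\ref{dsec} discusses their scope.

\begin{remark}
(a) We describe a steady state by the sequence of its extrema. This reduction to a
monotone recurrence, including the substitution $z=(u')^{3/2}$, is taken from van
den Berg and Vandervorst \cite{twist}. We prove the version that we need in
Lemma~\ref{lap}.

(b) Constrained minimization across an energy barrier is a method of Aubry-Mather
theory \cite{aubry,mather93}, and excluding minimizers by a negative second
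variation is in the spirit of \cite{mather84}. In fourth order equations,
variational gluing has previously produced many stable states built from
transitions between homogeneous saddle-foci \cite{kkbv,duke}.

(c) The main new step is Lemma~\ref{conc}, which shows that a minimizer cannot have
an extremum of height $\rho\sqrt b$. This fact separates the two kinds of stripes
and pins the front between them. Combined with a sliding argument, it also gives
snaking without any nondegeneracy assumption on the stripes or the fronts.

(d) All decimals below are values of, or bounds for, explicit elementary
expressions.
\end{remark}

\section{Results}\label{rsec}

\subsection{A recurrence for the extrema}

Set $u=\sqrt b\,v$ and
\[
\alpha=a/b^2,\quad \beta=b^3,\quad p=\alpha-\tfrac29,\quad d=\tfrac13-\alpha,\quad
\nu=\lam-\lam_*,\quad \eta=(H-H_*)/b .
\]
By \eqref{region}, $79.5<\beta<227$ and $0.0327<p<0.05<d<0.0784$. Define
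\[
Q(\xi)=\tfrac18\big(\xi^2-\tfrac23\xi+p\big)^2=\tfrac18\big((\xi-\tfrac13)^2-d\big)^2,
\quad G(v)=\beta Q(v^2)-\tfrac\nu2v^2-\eta,\quad P(v)=\tfrac12v^2+G(v).
\]
The zeros of $Q$ are $\xi_\pm=\frac13\pm\sqrt d$, and $Q\le d^2/8$ on $[0,\xi_+]$.
Steady states with Hamiltonian $H$ are the solutions of
\begin{equation}\label{ode}
v''''+2v''+P'(v)=0,\qquad \CN[v]:=v'v'''-\tfrac12v''^2+v'^2+P(v)=0 .
\end{equation}
If $\nu<1$ and $|\eta|$ is small enough, then $P>0$ on $\R$. We assume this
throughout. On an interval of length $L$, with $v'=0$ at both ends,
\begin{equation}\label{J}
J(v):=\int\big[\tfrac12v''^2-v'^2+P(v)\big]\dd x
=\int\big[\tfrac12(v''+v)^2+G(v)\big]\dd x=\frac{\CE(u)-HL}b .
\end{equation}
A \emph{lap} from $-r$ to $s$ is a solution of \eqref{ode} on an interval
$[0,\ell]$ with $v(0)=-r$, $v(\ell)=s$, $v'(0)=v'(\ell)=0$ and $v'>0$ in between.

\begin{lemma}\label{lap}
For $r,s>0$ there is exactly one lap $v$ from $-r$ to $s$. It depends analytically
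on $(r,s,\nu,\eta)$, as do $\ell$ and $h(r,s):=J(v)$. With subscripts denoting
partial derivatives in $r$ and $s$, the following holds.

(i) $h(r,s)=h(s,r)$, $h_1=-v'''(0)$, $h_2=-v'''(\ell)$ and $h_{12}<0$.

(ii) $h(r,s)\le J(\tilde v)$ for every $H^2$ function $\tilde v$ on a bounded
interval that runs from $-r$ to $s$, with $\tilde v'=0$ at the ends and
$\tilde v'>0$ in between.

(iii) Let a smooth $\tilde v$ run from $-r$ to $s$ with $\tilde v'>0$ in between.
If $\CN[\tilde v]\le0$, then $v'\le\tilde v'$ at equal values of $v$ and
$\tilde v$. If $\CN[\tilde v]\ge0$ and $\tilde v'=0$ at the ends, then
$v'\ge\tilde v'$ at equal values.

(iv) $\pa_\eta h=-\ell$, $\pa_\nu h=-\frac12\int v^2\dd x$ and $\pa_\eta\ell>0$.
\end{lemma}

\begin{proof}
Where $v'>0$, regard $z=(v')^{3/2}$ as a function of $v$. Then
\[
\CN[v]=\tfrac23z^{5/3}\big(z_{vv}-g(v,z)\big),\qquad
g=-\tfrac32\big(z^{-1/3}+P(v)z^{-5/3}\big),
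\]
with $g<0$ and $\pa_zg>0$. If $\CN[v]=0\ge\CN[\tilde v]$, then $z-\tilde z$ is
strictly convex wherever it is positive, so it has no positive interior maximum.
This and the symmetric argument give (iii).

Put $\chi=\sqrt{2P(r)}$. A lap must start with $(v,v',v'',v''')=(-r,0,\chi,j)$ for
some $j\in\R$. Follow this solution while $v'>0$. If $v$ were unbounded, the
positive concave function $z$ would be nondecreasing and grow at most linearly,
which contradicts $z_{vv}\le-\frac32z^{-1/3}$. If $v$ were bounded with $v'>0$ for
all $x>0$, its derivatives would be bounded by \eqref{ode} and interpolation.
They would therefore tend to zero, which contradicts $\CN[v]=0$ and $P>0$. So $v'$
has a first zero $\ell>0$. This zero is simple because $v''^2=2P$ there, and hence
$s(j)=v(\ell)$ is analytic. As long as $v$ stays in a fixed bounded set,
\[
v'(x)=\tfrac\chi{\sqrt2}\sin\sqrt2x+\tfrac j2(1-\cos\sqrt2x)+O(x^3)
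\]
uniformly in $j$. Thus $s(j)\to-r$ as $j\to-\infty$ and $s(j)\to\infty$ as
$j\to\infty$.

Let $\phi=\pa_jv$ and $\omega=v'\phi'-v''\phi$. At fixed $v$, the function
$\zeta=\pa_jz=\frac32\omega/\sqrt{v'}$ solves $\zeta_{vv}=(\pa_zg)\zeta$. Since
$\omega\sim\chi x^3/3$, it is positive near $v=-r$ and tends to zero there. Being
convex while positive, it is positive and increasing on the whole lap. If
$\omega(\ell)$ were zero, $\zeta$ would tend to zero at $v=s$. Hence
$\omega(\ell)>0$ and $s'(j)=-\omega(\ell)/v''(\ell)>0$. This proves existence,
uniqueness and analyticity.

The reflection $v\mapsto-v(\ell-\cdot)$ shows that $h$ is symmetric. In the first
variation of $J$, the coefficient of the change in $\ell$ is $P-\frac12v''^2=0$.
The remaining boundary terms give $h_1$ and $h_2$, and $h_{12}=-1/s'(j)<0$.

For (ii), write $J=\int_{-r}^s[\frac29z_v^2-z^{2/3}+Pz^{-2/3}]\dd v$. The integrand
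is convex in $(z,z_v)$, and its Euler-Lagrange equation is $z_{vv}=g$. So the
integrand for $\tilde z$ exceeds that for $z$ by at least
$\frac49\pa_v[z_v(\tilde z-z)]$. At distance $y$ from an end, $z_v=O(y^{-1/4})$,
and $\tilde z-z=O(y^{1/2})$ because $\tilde z-z\in H_0^1$. The boundary terms
therefore vanish.

The first two formulas in (iv) follow from (ii) by freezing $v$. If $\eta$ is
raised by a small $\eps>0$, then
$\CN[v(\kappa\,\cdot)]=(\kappa^2-\kappa^4)v'^2+(1-\kappa^4)P-\eps$. This is negative
for $\kappa=1-c\eps$ with a fixed small $c>0$. By (iii) the new lap has length at
least $\ell/\kappa$, so $\pa_\eta\ell\ge c\ell$.
\end{proof}

Join laps and their negatives so that the extrema are $(-1)^nr_n$. The result is
$C^2$, and by (i) it is a steady state exactly when
\begin{equation}\label{rec}
\Phi_n(r):=h_2(r_{n-1},r_n)+h_1(r_n,r_{n+1})=0 .
\end{equation}
These are the equations for critical points of the \emph{action}
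$\sum h(r_n,r_{n+1})$. Stripes correspond to critical points of $W(r):=h(r,r)$.
Since $\Phi_n$ is strictly decreasing in $r_{n\pm1}$,
\begin{equation}\label{max}
\Phi_n(r)\ge W'(r_n)\ \text{ if } r_n\ge r_{n\pm1},\qquad
\Phi_n(r)\le W'(r_n)\ \text{ if } r_n\le r_{n\pm1}.
\end{equation}
Integrating $h_{12}$ over $[r,s]^2$ gives, for $r\le s$,
\begin{equation}\label{split}
h(r,s)=\tfrac12\big(W(r)+W(s)\big)+\iint_{r<x<y<s}|h_{12}(x,y)|\dd x\dd y .
\end{equation}

We estimate $W$ through the mean of $Q(\xi\cos^2x)$, which is
\begin{align}
\bar Q(\xi)&=\tfrac18p^2-\tfrac1{12}p\xi+\tfrac3{32}\alpha\xi^2-\tfrac5{96}\xi^3
+\tfrac{35}{1024}\xi^4
=\tfrac{35}{1024}\big(\xi^2-\tfrac{16}{21}\xi+\varpi\big)^2+q_1\xi+q_0,\label{Qbar}\\
\varpi&=\tfrac{48}{35}\alpha-\tfrac{128}{441},\qquad q_1=\tfrac{2-7\alpha}{588},
\qquad q_0=\tfrac18p^2-\tfrac{35}{1024}\varpi^2 .\nonumber
\end{align}

\begin{lemma}\label{est}
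Let $\eta=0$ and $r>0$.

(i) Let $k^4=2P(r)/r^2$ and
\[
D(v)=2\,\frac{G(r)-G(v)}{r^2-v^2}+(1-k^2)^2,
\]
extended continuously to $v=r$. If $D>0$ on $[0,r]$, then $W'(r)>0$. If $D<0$ on
$[0,r]$, then $W'(r)<0$.

(ii) $W(r)\le\pi\big(\beta\bar Q(r^2)-\nu r^2/4\big)$.

(iii) Let $G\le\gamma$ on $[0,r]$, and now let $k^4=1+2\gamma/r^2$. Then
\[
W(r)\ge\frac\pi k\Big(\beta\bar Q(r^2)-\frac{\nu r^2}4\Big)\ \text{ if }\nu\le0,
\qquad
W(r)\ge\frac\pi k\beta\bar Q(r^2)-0.943\,\nu r^2\ \text{ if }0\le\nu<1 .
\]
\end{lemma}

\begin{proof}
For $\tilde v=-r\cos kx$,
\begin{equation}\label{cos}
\CN[\tilde v]=G(\tilde v)+\tfrac12(1-k^2)^2\tilde v^2-(k^4-k^2)r^2 .
\end{equation}
(i) Here \eqref{cos} equals $-\frac12(r^2-\tilde v^2)D(\tilde v)$. Let $D>0$, so
that $v'\le\tilde v'$ at equal values. At the value $r-y$,
\[
v'^2=2\chi y+\tfrac23\chi\,v'''(\ell)(2y/\chi)^{3/2}+O(y^2),\qquad
\tilde v'^2=2\chi y-k^2y^2 .
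\]
Hence $v'''(\ell)\le0$. If $v'''(\ell)=0$, then $v$ is even about $\ell$ and
$v'^2=2\chi y+Ay^2+\dots$ is analytic in $y$. In terms of $w=v'^2$ we have
$\CN=\frac12ww_{vv}-\frac18w_v^2+w+P$, so
$\CN[\tilde v]-\CN[v]=-\chi(k^2+A)y+O(y^2)$. Then $D(r)>0$ gives $A>-k^2$, which
contradicts $v'\le\tilde v'$. Thus $W'(r)=-2v'''(\ell)>0$. The case $D<0$ is
symmetric.

(ii) Use $-r\cos x$ in Lemma~\ref{lap}(ii).

(iii) Now \eqref{cos} is at most $\gamma+\frac12(1-k^4)r^2=0$. By
Lemma~\ref{lap}(iii),
$\int f(v)\dd x\ge k^{-1}\int_0^\pi f(r\cos x)\dd x$ for every $f\ge0$. For
$\nu\le0$ take $f=G$ in \eqref{J}. For $0\le\nu<1$ write
\[
W(r)=(1-\nu)\int\tfrac12(v''+v)^2\dd x+\nu\int\big[\tfrac12v''^2-v'^2\big]\dd x
+\beta\int Q(v^2)\dd x .
\]
Let $Y=\int z_v^2\dd v$. H\"older's inequality and $\int z\dd v=-\int vz_v\dd v$
give $\int z^{2/3}\dd v\le(4r^4Y/3)^{1/3}$. The middle integral is therefore at
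least $\frac29Y-(4r^4Y/3)^{1/3}\ge-\frac{2\sqrt2}3r^2>-0.943r^2$.
\end{proof}

\subsection{The case $5\le a\le9.5$: pinned fronts and arbitrary patch sequences}

This subsection uses only \eqref{region}.

\subsubsection{A forbidden height}

\begin{lemma}\label{conc}
Let $\eta=0$ and $-0.1\le\nu<1$. Suppose that $G(v)<\beta/1000$ for $v^2\le\xi_+$,
which is automatic if $\nu\ge0$. Then $G(R)=\beta/1000$ for a unique $R>0$, and
$\rho<R<0.95$. Moreover, $W'>0$ on $[R,\infty)$, and
\[
h_{22}(r,\rho)<0\qquad\text{for }\tfrac16\le r\le R .
\]
\end{lemma}

\begin{proof}
For $v^2\ge\xi_+$ the function $G$ is convex in $v^2$. So $R$ is unique,
$R>\sqrt{\xi_+}>\rho$, and $G'>0$ on $[R,\infty)$. Lemma~\ref{est}(i) gives $W'>0$
there. Also $G(0.95)/\beta>0.0075-0.45125/79.5>0.001$, so $R<0.95$.

Let $v$ be the lap from $-r$ to $\rho$. Put $\kappa^4=79.5/\beta$, so that
$\frac12\le\kappa^2\le1$, and let $V(\theta)=v(\ell-\kappa\theta)$. On $[-R,R]$ we
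have $\kappa^4P(v)\le\frac12v^2+0.0795$. By Lemma~\ref{lap}(iii), $V$ descends no
faster than any decreasing function $U$ that runs from $\rho$ to $-r$ and satisfies
\begin{equation}\label{sup}
U'U'''-\tfrac12U''^2+U'^2+\tfrac12U^2+0.0795\le0 .
\end{equation}
We use two such functions.

For $U=\frac12(\rho-r)+\frac12(\rho+r)\cos\sqrt2\theta$, the first three terms of
\eqref{sup} sum to $-\frac12(\rho+r)^2$. So \eqref{sup} holds because
$\rho r>0.0795$. It follows that $\ell/\kappa\ge\pi/\sqrt2>2.2$.

The second function is
\[
U(\theta)=(0.64+0.1\theta)\cos\theta-(0.1+0.06\theta)\sin\theta .
\]
It solves $(1+\pa_\theta^2)^2U=0$, so the first four terms of \eqref{sup} have the
constant sum $\frac12(0.64^2-0.76^2)=-0.084$. Its derivative
$-(0.7+0.1\theta)\sin\theta-0.06\,\theta\cos\theta$ has exactly one zero in
$(0,\pi)$. This zero lies beyond $2.2$, and there $U<U(\pi)<-0.95$. Hence
$U\le V\le\rho$ on $[0,2.2]$.

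Let $\psi=1-3(\theta/2.2)^2+2(\theta/2.2)^3$ on $[0,2.2]$, extended by zero. For
small $|\eps|$, the function $v+\eps\psi((\ell-\cdot)/\kappa)$ is admissible in
Lemma~\ref{lap}(ii) with $s=\rho+\eps$. Comparing second derivatives at $\eps=0$
gives
\begin{equation}\label{second}
\kappa^3h_{22}(r,\rho)\le\int\big[\psi''^2-2\kappa^2\psi'^2+1.1\kappa^4\psi^2\big]\dd\theta
+79.5\int q(V^2)\psi^2\dd\theta ,
\end{equation}
where $q(v^2)=\pa_v^2Q(v^2)$, that is,
$q(\xi)=7\xi^3-5\xi^2+\alpha(3\xi-\frac13)+\frac2{27}$. The first integral equals
\[
\frac{12}{2.2^3}-\frac{2.4}{2.2}\,\kappa^2+1.1\cdot\frac{13\cdot2.2}{35}\,\kappa^4 .
\]
This is convex in $\kappa^2$. Evaluating at $\kappa^2=\frac12$ and $\kappa^2=1$
shows that it is less than $0.935$.

For $\xi\le\frac19$, $q$ is largest when $\alpha=0.255$, and
$q\le-0.0109+0.765\xi-\frac{38}9\xi^2<0.024$. For $\xi\ge\frac19$, it is largest
when $\alpha=0.272$. That cubic has no local maximum in $(\frac19,\infty)$, so on
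any subinterval it is bounded by its values at the ends. With $U\le V\le0.64$ we
obtain the following bounds.
\begin{center}
\begin{tabular}{c|ccccc}
$\theta$&$[0,0.4]$&$[0.4,0.5]$&$[0.5,0.6]$&$[0.6,0.7]$&$[0.7,2.2]$\\\hline
$V\ge$&$0.578$&$0.543$&$0.5$&$0.451$&$-0.7$\\
$q(V^2)\le$&$-0.040$&$-0.031$&$-0.015$&$0.002$&$0.024$\\
$\int\psi^2\dd\theta$&$\ge0.376$&$\ge0.079$&$\ge0.071$&$\le0.063$&$\le0.228$
\end{tabular}
\end{center}
Summing gives $\int q(V^2)\psi^2\dd\theta<-0.0129$. The right side of
\eqref{second} is thus less than $0.935-79.5\cdot0.0129<-0.09$.
\end{proof}

\subsubsection{The Maxwell point}

Let $r_{\min}=\sqrt{\xi_-}$, and note that $0.053<\xi_-<0.086$. For $\eta=0$ and
$0<\nu<1$, the function $D$ of Lemma~\ref{est} at $r=r_{\min}$ satisfies
$D\le-\nu+(1-\sqrt{1-\nu})^2<0$. Hence
\begin{equation}\label{ends}
W'(r_{\min})<0<W'(R).
\end{equation}

\begin{lemma}\label{maxwell}
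For $\eta=0$ there is $\nu_M\in(0,\beta/230)$ at which
$m_-:=\min_{[r_{\min},\rho]}W$ equals $m_+:=\min_{[\rho,R]}W$.
\end{lemma}

\begin{proof}
Both minima are continuous in $\nu\in[0,\beta/230]\subset[0,1)$, and $m_+$ is also
the minimum over $[\rho,\infty)$. In Lemma~\ref{est}(iii) we may take
$\gamma=0.227$ for $r\le R$. Then $k<1.21$ if $r\ge\rho$, and $k<1.24$ if
$r^2\ge0.35$. The coefficients in \eqref{Qbar} are monotone in
$\alpha\in[0.255,0.272]$ and satisfy
\[
0.0594<\varpi<0.0828,\qquad q_1>1.6\cdot10^{-4},\qquad 0<q_0<10^{-4}.
\]

Let $\nu=0$. The square in \eqref{Qbar} vanishes at some $\xi\in(0.088,0.132)$, so
\[
\frac{m_-}{\pi\beta}\le q_0+0.132\,q_1<\frac{q_0+\rho^2q_1}{1.21}\le\frac{m_+}{\pi\beta}.
\]

Let $\nu=\beta/230$. The number $\bar Q(\frac23)$ is convex in $\alpha$ and is less
than $2.6\cdot10^{-4}$ at both ends of the range. So
\[
m_+/\beta\le\pi\big(2.6\cdot10^{-4}-\tfrac1{1380}\big)<-1.45\cdot10^{-3}.
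\]
If $r^2\le0.35$, then $W(r)/\beta\ge-0.943\cdot0.35/230>-1.44\cdot10^{-3}$. If
$0.35\le r^2\le\rho^2$, then
$\bar Q(r^2)\ge\frac{35}{1024}\,0.061^2>1.27\cdot10^{-4}$, and
\[
W(r)/\beta\ge\frac\pi{1.24}\,1.27\cdot10^{-4}-\frac{0.943\rho^2}{230}>-1.44\cdot10^{-3}.
\]
Thus $m_--m_+$ changes sign between the two values of $\nu$.
\end{proof}

\subsubsection{Pinning}

For a compact interval $I\subset(0,\infty)$ with $\rho$ in its interior, let
$I_-=I\cap(0,\rho]$ and $I_+=I\cap[\rho,\infty)$. A sequence \emph{follows} the
word $\sigma$ if $r_n\in I_{\sigma_n}$ for all $n$.

\begin{lemma}\label{pin}
Assume that $h_{22}(\cdot,\rho)<0$ on $I$ and that $\min_{I_-}W=\min_{I_+}W$. There
are $M\in\N$ and $\eps_0>0$ with the following property. Let $r_{-M},\dots,r_M$
follow a word that changes letter at most once. Suppose that no sequence which
follows this word and has the same end values lowers the action by more than
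$\eps_0$. Then $r_0\ne\rho$.
\end{lemma}

\begin{proof}
Subtract a constant from $h$ so that $\min_IW=0$. Then $h\ge0$ on $I^2$ by
\eqref{split}. Since $W$ is analytic and $W''(\rho)=2(h_{22}+h_{12})(\rho,\rho)<0$,
the set $Z$ of zeros of $W$ in $I$ is finite and does not contain $\rho$. It meets
both $I_-$ and $I_+$.

For $x,y\in I$, the function $s\mapsto h(x,s)+h(s,y)$ has negative second
derivative at $\rho$. By compactness, its value at $\rho$ exceeds its minimum over
$I$ by at least some $\Delta>0$ that is independent of $x,y$. Put
$\eps_0=\Delta/4$.

For $\bar r,\bar s\in Z$, let $\Lambda(\bar r,\bar s)$ be the infimum of the action
over all finite sequences in $I$ from $\bar r$ to $\bar s$. Any such sequence with
an entry $\rho$ has action at least $\Lambda+\Delta$.

The infimum can be taken over monotone sequences. Indeed, delete all entries that
are not between $\bar r$ and $\bar s$, and sort the others. In \eqref{split} the sum
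of the terms $W$ does not increase. An interval $[x,y]$ is covered by at most one
step of the sorted sequence. If it is covered, then it lies between $\bar r$ and
$\bar s$ and contains no entry in its interior, so some step of the original
sequence covers it too. Hence the sum of the double integrals does not increase
either. For each pair in $Z$, fix a monotone sequence with action less than
$\Lambda+\Delta/4$, and let $M_1$ bound the lengths of these sequences.

Choose $\vartheta<{\rm dist}(\rho,Z)$ so small that moving one argument by
$\vartheta$ changes $h$ by at most $\Delta/16$. Compare $r$ with a sequence whose
interior entries lie in $Z$ and are constant on each run. This shows that $r$ has
action at most $3\max h+\eps_0$. By \eqref{split}, the number of entries farther
than $\vartheta$ from $Z$ is bounded independently of $M$. If $M$ is large, we can
therefore choose indices $i<-M_1$ and $j>M_1$, both more than $M_1$ away from the
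change of letter, such that $r_i$ and $r_j$ are within $\vartheta$ of points
$\bar r,\bar s\in Z$.

If $r_0=\rho$, the action of $r_i,\dots,r_j$ is at least
$\Lambda(\bar r,\bar s)+\frac78\Delta$. On the other hand, the chosen monotone
sequence can be padded at no cost with copies of $\bar r$ and $\bar s$, so that it
follows the word on $[i,j]$. After its ends are replaced by $r_i$ and $r_j$, its
action is at most $\Lambda(\bar r,\bar s)+\frac38\Delta$. This lowers the action by
at least $\Delta/2>\eps_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\lam_M=\lam_*+\nu_M$. By Lemmas~\ref{conc} and \ref{maxwell}, Lemma~\ref{pin}
applies at $(\nu,\eta)=(\nu_M,0)$ with $I=[r_{\min},R]$. We keep this $I$ fixed and
put $M_0=2M+1$. On a small rectangle around $(\nu_M,0)$, the inequalities $P>0$ and
\eqref{ends} persist, and $h$ changes by at most $\eps_0/(8M)$ on $I^2$. The
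conclusion of Lemma~\ref{pin} then holds on the whole rectangle, with $\eps_0/2$ in
place of $\eps_0$.

(a) Minimize the action on $[-n,n]$ over sequences that follow $\sigma$, and let
$n\to\infty$ along a subsequence. The limit $r$ is minimal under all finite changes
that follow $\sigma$. By Lemma~\ref{pin}, no entry equals $\rho$. By \eqref{max}
and \eqref{ends}, no entry is an end point of $I$. So $r$ solves \eqref{rec} and
defines a steady state $v$ with word $\sigma$.

Consider an interval between two extrema of $v$, and a $C^2$-small perturbation
$\tilde v$ of $v$ supported inside it. The extrema of $v$ are nondegenerate, so
$\tilde v$ has equally many, and their moduli $\tilde r_n$ follow $\sigma$. By
Lemma~\ref{lap}(ii),
\[
J(\tilde v)\ge\sum h(\tilde r_n,\tilde r_{n+1})\ge\sum h(r_n,r_{n+1})=J(v).
\]
By \eqref{J}, $v$ is stable.

On an infinite run in $I_\pm$, let $m=\min_{I_\pm}W$. Comparison with a constant
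sequence shows that $\sum(h(r_n,r_{n+1})-m)$ is finite. By \eqref{split},
$W(r_n)\to m$ and $r_{n+1}-r_n\to0$. Since $W$ has finitely many minimizers in
$I_\pm$, $r_n$ converges to one of them, $r_\infty$. The constant sequence
$r_\infty$ is again minimal, so $r_\infty$ is interior to $I_\pm$. Thus
$W'(r_\infty)=0\le W''(r_\infty)$, and the laps of $v$ converge to those of the
stripes with amplitude $r_\infty$.

(b) We claim that $\pa_\eta W'$ and $\pa_\nu W'$ never vanish together. Center the
lap from $-r$ to $r$ at $x=0$, so that it is odd, and let $\phi=\pa_rv$. The proof
of Lemma~\ref{lap} and the reflection symmetry show that $z$ has a positive
derivative with respect to each of the two amplitudes. Hence $(\phi/v')'>0$. Since
$\phi(0)=0$, we get $v\phi>0$ inside the lap for $x\neq0$. If
$\pa_\eta W'=-\pa_r\ell$ vanishes, then $\pa_\nu W'=-\int v\phi\dd x<0$. This
proves the claim.

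So $\{W'=0\}$ is a smooth surface in $(r,\nu,\eta)$. Apply Sard's theorem to its
projection to $(\nu,\eta)$. For almost every $(\nu,\eta)$ we obtain
$W''(r_\infty)>0$, that is, $h_{22}>|h_{12}|$ at $(r_\infty,r_\infty)$. The
linearized recurrence $|h_{12}|(e_{n-1}+e_{n+1})=2h_{22}e_n$ is then hyperbolic.
Up to the sign of $v$, \eqref{rec} is the return map to $\{v'=0\}$ within the level
set of $H$, so the periodic orbit is hyperbolic. Along its family,
${\rm d}\ell/{\rm d}\eta=\pa_\eta\ell+(\pa_r\ell)^2/W''>0$, and the wave number is
$\pi/\ell$.

(c) Let $L=2l_x$, and let $\sigma$ consist of blocks of $M_0$ equal letters, one of
which starts at $n=0$. Below, $c,C>0$ are independent of $\sigma$ and $L$. Let
$r^*$ be the sequence from (a) for $\eta=0$. Choose $N\equiv-1\bmod M_0$ so that the
laps between $r^*_0$ and $r^*_N$ have total length within $C$ of $L$. Then
$N\ge cL$. For $r_0,\dots,r_N$ following $\sigma$, set
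\[
\CA(r,\eta)=\sum_{n=0}^{N-1}h(r_n,r_{n+1})+\eta L,\qquad
\hat\CA(r)=\max_\eta\CA(r,\eta),
\]
where $\eta$ ranges over the side of our rectangle. By Lemma~\ref{lap}(iv),
$\pa_\eta\CA=L-\sum\ell$ and $\pa_\eta^2\CA\le-2cN$. Let $r$ minimize $\hat\CA$,
and let $\hat\eta$ be the maximizing value of $\eta$ for $r$. Then
\[
\CA(r^*,0)-C+cN\hat\eta^2\le\CA(r,0)+cN\hat\eta^2\le\hat\CA(r)\le\hat\CA(r^*)
\le\CA(r^*,0)+C .
\]
The first inequality uses the minimality of $r^*$, and the second and the last use
concavity. Hence $\hat\eta=O(N^{-1/2})$. For large $L$ it is an interior maximum,
and the laps of $r$ at $\eta=\hat\eta$ have total length exactly $L$.

Let $\tilde r$ follow $\sigma$ and differ from $r$ in at most $M_0$ entries. Then
$|\pa_\eta\CA(\tilde r,\hat\eta)|\le C$, and so
\[
\CA(r,\hat\eta)=\hat\CA(r)\le\hat\CA(\tilde r)\le\CA(\tilde r,\hat\eta)+C/N .
\]
Extend $r$ and $\sigma$ by reflection at $0$ and $N$. A change in a window that
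contains an end splits into two changes of the above kind, one on each side. So
Lemma~\ref{pin} applies at every site once $2C/N\le\eps_0/2$, and no entry equals
$\rho$. Since $\nabla\hat\CA(r)=\nabla_r\CA(r,\hat\eta)$, the end points of $I$ are
excluded as before. Thus $\nabla_r\CA(r,\hat\eta)=0$. This is \eqref{rec} together
with $v'''=0$ at both ends.

For $\tilde v$ near $v$, the quantity $J(\tilde v)+\eta L$ is independent of $\eta$
and at least $\CA(\tilde r,\eta)$. It is therefore at least
$\hat\CA(\tilde r)\ge\hat\CA(r)$, with equality for $\tilde v=v$. So $v$ is stable.
Different choices of the first $\lfloor cL/M_0\rfloor$ blocks give different
states, which proves (c).
\end{proof}

\subsection{The case $a=5$: snaking}

Now let $(a,b)=(5,4.3)$, $\eta=0$, $-\frac12\le\nu\le\frac34$ and $I=[\frac16,1]$.
Here $\beta=79.507$, $p\approx0.048194$, $d\approx0.062917$ and
$\xi_-\approx0.0825$. In particular, $\beta p^2/8<0.0231$ and $\beta d^2/8<0.0394$.

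\subsubsection{The stripes}

\begin{lemma}\label{five}
(i) Lemma~\ref{conc} applies if $\nu\ge-0.1$.

(ii) $W'(\frac16)<0<W'(1)$.

(iii) $W'>0$ on $[\rho,1]$ if $\nu=-\frac12$, and $W'<0$ on $[\frac16,\rho]$ if
$\nu=\frac34$.

(iv) Let $\nu\le-0.1$. If $r\le\rho\le s$ are critical points of $W$ with
$W''(r)\ge0$, then $W(r)<W(s)$.
\end{lemma}

\begin{proof}
(i) For $v^2\le\xi_+$ we have $G\le0.0394+0.05\,\xi_+<0.07<\beta/1000$.

(ii) $Q$ is convex on $[0,\xi_-]$. At $\xi=\frac1{36}$ we have
$2\beta Q'<-0.739$ and $0.663<2\beta Q/\xi<0.664$. In Lemma~\ref{est}(i) with
$r=\frac16$, this gives $0.91<k^4<2.164$ and $D<-0.739+0.5+0.222<0$. For
$\nu\ge-0.1$, $W'(1)>0$ follows from (i). If $r^2\ge\frac13+\sqrt{2d}\approx0.688$,
then $Q\le Q(r^2)$ on $[0,r^2]$. So for $\nu<0$ we have $W'(r)>0$ at all such $r$.

(iii) The cubic $2\beta Q'$ has local extrema $\pm2\beta(d/3)^{3/2}$, of modulus
less than $0.484$. Let $\nu=-\frac12$ and $r\ge\rho$. Then $G'>0$ for
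$v\ge\sqrt{\xi_-}$, while $G<0.05<\rho^2/4\le G(r)$ for $v^2\le\xi_-$. Hence $D>0$.
Now let $\nu=\frac34$ and $\frac16\le r\le\rho$. Then $0\le2\beta Q(r^2)/r^2<1$, so
$(1-k^2)^2\le\frac14$ and $D<0.484-\frac34+\frac14<0$.

(iv) Let $v$ be the lap from $-r$ to $r$, and write
$f(T)=J(\sqrt T\,v)=\sum_{i=0}^4f_iT^i$. Here $f_0=\beta p^2\ell/8$,
$f_2=\frac{\beta\alpha}4\int v^4$ and $f_4=\frac\beta8\int v^8$. We have
$f(T)\ge W(\sqrt T\,r)$ with equality at $T=1$, so $f'(1)=0\le f''(1)$. Since
$v^4\le\rho^4<\frac23\alpha$,
\[
W(r)\le f(1)-f'(1)+\tfrac13f''(1)=f_0-\tfrac13f_2+f_4\le f_0 .
\]
Also $\CN[-r\cos x]=G\ge0$, so $\ell\le\pi$. Thus $W(r)<0.0231\pi$.

By the proof of (ii), $\xi:=s^2<\frac13+\sqrt{2d}$. Hence
$G\le0.0394+|\nu|\xi/2$ on $[0,s]$, and Lemma~\ref{est}(iii) holds with
$k\le1.05+|\nu|/4$. By \eqref{Qbar},
\[
\beta\bar Q(\xi)+0.025\,\xi\ge2.7\big(\xi^2-\tfrac{16}{21}\xi+\varpi\big)^2
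+0.0394\,\xi+0.0054>0.025 .
\]
For $\xi\ge\frac12$ the linear terms suffice, and for $\rho^2\le\xi\le\frac12$ the
square is at least $0.05^2$. With $y=|\nu|-0.1\ge0$ we conclude that
\[
W(s)\ge\pi\,\frac{0.025+0.1y}{1.075+0.25y}>0.0232\pi .\qedhere
\]
\end{proof}

Let $r$ be a nonincreasing sequence in $I$, and put $e_n=r_n-r_{n+1}\ge0$. By the
mean value theorem,
\begin{equation}\label{diff}
\Phi_n-\Phi_{n+1}=\mu_ne_n-\mu_n^-e_{n-1}-\mu_n^+e_{n+1},
\end{equation}
where all coefficients are uniformly bounded and $\mu_n^\pm$ are bounded below by
a positive constant. For solutions of \eqref{rec} this gives $e_{n\pm1}\le Ce_n$. So
a nonincreasing solution is either constant or, apart possibly from its first and
last step, strictly decreasing.

\begin{lemma}\label{pass}
There are $N_1\in\N$ and $\eps_1>0$, independent of $\nu$, such that no strictly
decreasing solution of \eqref{rec} has $N_1$ consecutive entries within $\eps_1$ of
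$\rho$.
\end{lemma}

\begin{proof}
Otherwise we normalize $e_n$ at the middle site and pass to a limit. For some $\nu$
we obtain $W'(\rho)=0$ and a positive solution of
$|h_{12}|(e_{n-1}+e_{n+1})=2h_{22}e_n$ on $\Z$, with coefficients taken at
$(\rho,\rho)$. But $W''(\rho)<0$, by Lemma~\ref{five}(i), or by (iv) with
$r=s=\rho$. So $h_{22}<|h_{12}|$, and $e_n$ is positive and strictly concave on
$\Z$. This is impossible.
\end{proof}

\subsubsection{Branches of localized states}

We solve $\Phi_n=0$ for $0\le n\le N$, with $r_{N+1}=r_{N-1}$. We put $r_{-1}=r_1$
for even states and $r_{-1}=r_0$ for odd states. By Lemma~\ref{lap}(i), solutions
give steady states of that parity with Neumann BCs. Let $r(X)$ be the piecewise
linear interpolant of $r$. Let $\Sigma_N$ be the set of triples $(r,\nu,X)$ such
that $r\in I^{N+1}$ is a nonconstant nonincreasing solution, $0\le X\le N$ and
$r(X)=\rho$. Thus $X$ is the position of the front.

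A continuum is a compact connected metric space. We use two standard facts
\cite{nadler}. First, a sequence of continua in a compact metric space has a
subsequence that converges to a continuum in the Hausdorff metric. Second, if a
continuous function maps a continuum onto an interval, then every closed
subinterval is the image of a subcontinuum.

\begin{lemma}\label{path}
For large $N$, $\Sigma_N$ contains a path from $X=0$ to $X=N$.
\end{lemma}

\begin{proof}
Let ${\cal C}$ be the compact convex set of pairs $(r,\nu)$ with $r\in I^{N+1}$
nonincreasing. For $X\in[0,N]$ and small $\tau,\eps>0$, consider the map
\[
r_n\mapsto r_n-\tau\Phi_n\quad(n<N),\qquad r_N\mapsto r_N-\tau(\Phi_N+\eps),\qquad
\nu\mapsto\Pi\big(\nu+\rho-r(X)\big),
\]
where $\Pi$ is the nearest point projection onto $[-\frac12,\frac34]$. This map
keeps $r$ nonincreasing, by \eqref{diff} with $e_{-1}\in\{-e_0,0\}$ and
$e_N=-e_{N-1}$. The new entries are nondecreasing functions of the old ones, so
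they lie in $I$ by Lemma~\ref{five}(ii). Thus ${\cal C}$ is mapped to itself.

Browder's theorem \cite{browder} states that, for a continuous family of self-maps
of a compact convex subset of $\R^m$ indexed by a compact interval, the set of pairs
of index and fixed point contains a continuum that projects onto the interval.

All our fixed points satisfy $r(X)=\rho$. Indeed, otherwise either $\nu=-\frac12$
and $r_0>\rho$, or $\nu=\frac34$ and $r_N<\rho$. By \eqref{max} and
Lemma~\ref{five}(iii), these cases give $\Phi_0>0$ and $\Phi_N+\eps<0$,
respectively. Moreover, no fixed point is constant, since $\Phi_0=0$ and
$\Phi_N=-\eps$.

Let $\eps\to0$. By Lemma~\ref{pass}, the fixed points stay away from the constant
sequence $\rho$. We obtain a continuum in $\Sigma_N$ on which $X$ ranges over
$[0,N]$. The same lemma shows that $\Sigma_N$ is compact. It is also semianalytic,
hence triangulable \cite{loj}, so its components are path connected.
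\end{proof}

\subsubsection{Turning of the branches}

\begin{lemma}\label{turn}
There are $K_0\in\N$ and $\delta>0$, independent of $N$, such that
$\max\nu-\min\nu\ge2\delta$ on every path in $\Sigma_N$ along which $X$ changes by
$K_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are paths on which the range of $X$ becomes arbitrarily
long while $\nu$ converges uniformly to some $\nu_0$. From now on $\nu=\nu_0$.

Call $[A,B]\subset I$ \emph{swept} if for every $K\in\N$ there is a continuum
$\Gamma_K\subset[A,B]^\Z\times[0,K]$ of pairs $(r,X)$ with the following
properties: each $r$ is a strictly decreasing solution of \eqref{rec} with
$r(X)=\rho$, and $X$ takes all values in $[0,K]$. The interval $I$ is swept. To see
this, take pieces from the middle of the above paths, shift them by integers, and
pass to a Hausdorff limit in the product topology. Lemma~\ref{pass} excludes
constant limits.

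The limits of a monotone solution at $\pm\infty$ are critical points of $W$, and
there are finitely many of these in $I$. Hence there is a minimal swept interval
$[A,B]$, and it satisfies $A<\rho<B$ and $W'(A)=W'(B)=0$.

\emph{Step 1.} There is no sequence $y_0,\dots,y_m$ in $[A,B]$ with
\begin{equation}\label{sub}
y_0=y_m=A,\qquad \Phi_n(y)\le0\ \text{ for }0<n<m,\qquad B':=\max y_n>\rho .
\end{equation}
Suppose that $y$ is such a sequence. If a solution $r\ge y$ touches $y$ at an
interior site, then $h_{12}<0$ forces it to touch at both neighboring sites, and
hence at $n=0$. Applied to the constant solution $B$, this gives $B'<B$.

Every member of $\Gamma_K$ lies strictly above $A$. So the same argument shows that
the members with $r>y$ on $[0,m]$ form a closed subset of $\Gamma_K$. This subset
is also open. It does not contain a member with $X=0$, because such a member has
$r_n\le\rho$ for $n\ge0$. So it is empty. By monotonicity, all members of all
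$\Gamma_K$ satisfy $r_n\le B'$ for $n\ge m$.

Given $K'$, take a subcontinuum of $\Gamma_K$ on which $X$ ranges over $[K-K',K]$,
shift it by $K-K'$, and let $K\to\infty$. This shows that $[A,B']$ is swept, which
contradicts minimality.

In the same way, there is no sequence in $[A,B]$ with both ends equal to $B$, with
$\Phi_n\ge0$ at the interior sites, and with an entry below $\rho$.

\emph{Step 2.} We construct one of the sequences excluded in Step 1.

Suppose first that $\min_{[\rho,B]}W<\min_{[A,\rho]}W$. Minimize the action over
sequences in $[A,B]$ with $y_0=y_m=A$. For large $m$, \eqref{split} and comparison
with a long constant plateau show that the minimizer exceeds $\rho$ somewhere. It
satisfies $\Phi_n\le0$, by minimality where $y_n>A$ and by \eqref{max} where
$y_n=A$. This is \eqref{sub}. The opposite strict inequality between the minima is
treated symmetrically.

Suppose finally that the two minima are equal. They are attained at critical points
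with $W''\ge0$, so $\nu_0>-0.1$ by Lemma~\ref{five}(iv). Lemma~\ref{conc} then
gives $B<R$ and $h_{22}(\cdot,\rho)<0$ on $[A,B]$. Thus Lemma~\ref{pin} applies to
$[A,B]$. Minimize the action, with both ends equal to $A$, over sequences that
follow a word with three runs $-,+,-$ of length $2M+1$ each. By Lemma~\ref{pin},
the entries of the middle run exceed $\rho$. So every interior entry either equals
$A$ or can be decreased, and again \eqref{sub} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The path from Lemma~\ref{path} gives (a) and (b). It contains
$\lfloor N/K_0\rfloor$ consecutive pieces along each of which $X$ changes by $K_0$.
Cover $[-\frac12,\frac34]$ by $\lceil5/(4\delta)\rceil$ adjacent intervals of length
$\delta$. By Lemma~\ref{turn}, on each piece $\nu$ traverses at least one of them.
So one of the intervals is traversed at least
$\lfloor N/K_0\rfloor/\lceil5/(4\delta)\rceil$ times, which gives (c).
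\end{proof}

\section{Discussion}\label{dsec}

The mechanism behind both theorems is the same. For a front to advance, some
extremum must grow from small to large, and so must pass through the height
$0.64\sqrt b$. At that height the action is concave in the amplitude, for all
relevant heights of the neighboring extrema. The resulting barrier survives a small
imbalance between the two phases, and it acts on each front separately. This is why
the patch lengths in Theorem~\ref{t1} can be chosen freely. Since $H$ may vary as
well, each $\lam$ near $\lam_M$ carries a one-parameter set of stable fronts. For a
front to a homogeneous state, by contrast, $H$ is fixed by that state.

The explicit constants can be compared with \cite{kuw}. For $a=5$,
Theorem~\ref{t1} gives $1.277<\lam_M<1.623$, and pinned fronts are reported there at
$\lam=1.3$. Our reduction at $H=H_*$ ends at $\lam=\lam_*+1$, where $P=\beta Q(v^2)$
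acquires double zeros. At this value the small and large homogeneous states
$u^2=b\xi_\pm$ both lie in the level set $H=H_*$. For $a=9.5$ this gives
$\lam\approx3.503$, in agreement with the value $\lam\approx3.5$ at which the
computed branches develop homogeneous plateaus.

Several questions remain open. We have not estimated the width of the pinning
region, and we have not shown that the two far-field wave numbers of a given front
differ. Stability here means local minimality and absence of unstable spectrum, and
we do not prove decay of perturbations. The snakes of Theorem~\ref{t2} are continued
at fixed $H$, with the domain length adjusting, whereas the diagrams in \cite{kuw}
keep the length fixed. Finally, the breakup into isolas at $a=9.5$ is observed where
homogeneous states come into play, and its analysis will probably require a
reduction that allows $P$ to vanish.

\end{document}
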